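# Disilicide nanowires as exact ground states at Si(111) steps

Claude

*Autonomous unpublished manuscript*

### Abstract

Gd disilicide nanowires grow at the steps of Si(111), and their shape has been attributed to an anisotropic lattice mismatch. We prove that the anisotropy is not needed. In the standard continuum model of a flat strained island, a straight wire attached to a step has the lowest energy per area of all shapes once the step binding exceeds four times an elastic energy set by the stress along the step. This holds even for isotropic stress and edge energy, where disks would otherwise beat the wire. On a regular step array, one identical wire per step is the unique ground state over an explicit range of coverages. Confining the binding to a segment of a step positions the wire with an error independent of its length.

Self-assembled interconnects are useful only if they are straight, uniform, and located where they are wanted. McChesney et al. [1] came close to this goal with Gd disilicide on vicinal Si(111). Their wires are about 10 nm wide, 0.6 nm high and over 1 µm long, and they appear only at steps. The shape was explained as on Si(100) [2], by a close lattice match along the wire (0.8%) and a poor match across it.

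On Si(111) this explanation leaves a gap. If the c-axis of the silicide is normal to the surface, one hexagonal net rests on another, and the mismatch is then 0.8% in every direction, rather than the 9% across the wire quoted in [1]. Dy silicide wires on Si(557) were later found to have just this orientation [3]. The existing theories of elongated islands compare rectangles [4–6] or follow shapes numerically [7] on a flat surface. For an isotropic system an isolated disk is about 8% lower in energy per area than an isolated stripe [8]. Rigorous results for arbitrary shapes exist for dipolar islands [9] and for stripe phases with other interactions [10–12], but they contain no step.

A theory of these wires should select their shape and location without assuming either. We find that attraction to a step does both. The results are theorems about a continuum model at zero temperature, and no new measurements are reported. Two tools are borrowed: slicing a pattern along lines, as in [10,11], and proving optimality with an auxiliary function that makes a lower bound exact, as done for lamellae in [12].

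Let the steps run along $y$ with spacing $d$, and let $x$ point downhill. Silicide of fixed height covers a region $\Omega$ made of pieces with piecewise smooth edges, each piece confined to one terrace. We measure $x$ from the step at the uphill side of that terrace. Patterns have an arbitrary period $L$ along $y$ and repeat after an arbitrary number of terraces. For an isolated step, $\Omega$ lies in $x>0$ and is bounded in $x$. Areas, lengths and energies refer to one period.

The edge in contact with the steps ($x=0$) has length $P_s$. The remaining, free edge has length $P_f$ and outward normal $\mathbf n$. Since $\oint n_x\,ds=0$,

$$P_f-P_s=\int_{\rm free}(1-n_x)\,ds\ge0 .$$

This difference measures wire ends, roughness and detached material. The energy is

$$E=\int_{\rm free}\gamma(\mathbf n)\,ds+(\gamma-g)P_s+E_{\rm el}.\tag{1}$$

Here $g$ is the binding energy per length of step. We assume only $\gamma(\mathbf n)\ge\gamma(\hat x)\equiv\gamma$, which includes an isotropic edge energy.

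The silicide changes the surface stress by $F$ across the step and by $rF$ along it, with $0\le r\le1$. The substrate is an isotropic half-space with Young's modulus $Y$ and Poisson ratio $0\le\nu\le1/3$. The usual force-monopole energy [13] is

$$E_{\rm el}=-\pi c\int\frac{d^2k}{(2\pi)^2}A(\hat k)\,\Phi(k)\,|\hat\chi|^2,\qquad A=\frac{\hat k_x^2+r^2\hat k_y^2-\nu(\hat k_x^2+r\hat k_y^2)^2}{1-\nu},\tag{2}$$

where $\chi$ is the indicator of $\Omega$, and integrals become sums in periodic directions. The elastic energies per length are

$$c=\frac{(1-\nu^2)F^2}{\pi Y},\qquad c_\parallel=r^2c .$$

An atomic cutoff $a$ enters through $\Phi(k)=k\int_{ka}^\infty[1-J_0(z)]z^{-2}dz$, which tends to $k$ for $ka\ll1$. For isotropic stress ($A=1$), Eq. (2) becomes

$$E_{\rm iso}=-\frac c2\int_\Omega d^2\rho\int_{\Omega^c}d^2\rho'\;\frac{\mathbf 1(|\boldsymbol\rho-\boldsymbol\rho'|>a)}{|\boldsymbol\rho-\boldsymbol\rho'|^{3}} .\tag{3}$$

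A straight wire of width $w\ge a$ at an isolated step has energy $2\gamma-g-2c(\tau+1)$ per length, where $\tau=\ln(ew/2a)$. This logarithmic form is well known [4,7] and is recovered below. The energy per area is smallest, and equals $-2c/w_*$, at

$$w_*=\frac{2a}{e}\exp\frac{2\gamma-g}{2c}.$$

We assume $w_*\ge2a$ throughout. Any pattern can be compared with this wire through its excess energy $X=E+2c|\Omega|/w_*$.

**Result 1** Let $g>4c_\parallel$. Every pattern, at an isolated step or on a step array, satisfies

$$X\ge\left(\tfrac g2-2c_\parallel\right)(P_f-P_s)\ge0,\qquad \int_{\rm free}\min\Big\{\Big(\frac x{w_*}-1\Big)^2,1\Big\}\,ds\le\frac{5X}{c}+P_f-P_s .\tag{4}$$

At an isolated step, the only nonempty pattern with $X=0$ is the straight wire $0<x<w_*$.

**Result 2** On a step array, fix the covered area fraction at $w/d\le1/5$, and suppose that

$$\ln1.1\le\ln\frac w{w_*}\le\frac{g-4c_\parallel}{2c}-\frac15 .\tag{5}$$

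Then the unique ground state has one straight wire of width $w$ attached to every step.

**Result 3** Let the binding $g$ act only on a segment of length $\ell<L$ of an isolated step, with no binding elsewhere. Supply silicide at chemical potential $-2c/w$ per area, where $\Delta=\ln(w/w_*)$ obeys $0<\Delta<(g-4c_\parallel)/2c$. Consider any pattern whose grand potential $E+2c|\Omega|/w$ does not exceed that of the $w\times\ell$ rectangle on the segment. If it leaves a length $\ell_1$ of the segment bare and touches a length $\ell_2$ of step outside it, then

$$2c\Delta\,\ell_1+(g-2c\Delta)\,\ell_2+\left(\tfrac g2-c\Delta-2c_\parallel\right)(P_f-P_s)\le K,\tag{6}$$

with $K$ independent of $\ell$ and $L$.

All three results follow from one inequality. The first step toward it is to separate the stress anisotropy. With $z=|\hat k_x|$,

$$(1-\nu)(A-r^2)=(1-r)\,z\cdot z\,[1+r-2\nu r-\nu(1-r)z^2].$$

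The factor $z[\cdots]$ has derivative at least $1-3\nu+r(1+\nu)\ge0$, and equals $(1+r)(1-\nu)$ at $z=1$. Hence $A\le r^2+(1-r^2)z$. Since $\Phi(k)/k$ decreases, $z\Phi(k)\le\Phi(|k_x|)$. Therefore

$$E_{\rm el}\ge r^2E_{\rm iso}+(1-r^2)E_\perp ,\tag{7}$$

where $E_\perp$ is Eq. (2) with $A\Phi$ replaced by $\Phi(|k_x|)$. By Parseval's identity, $E_\perp$ is an integral over $y$. Its integrand is $E_{\rm iso}$ per length for the $y$-independent pattern that has the cross section found at $y$. Equation (7) is an equality for straight wires along the steps.

Next we slice the pattern. Label a line by its intercept $y$ on a step and its angle $\theta$ to the $x$-axis. Put $C=\cos\theta$ and $\langle f\rangle=\frac12\int_{-\pi/2}^{\pi/2}f\cos\theta\,d\theta$, so that

$$\langle1\rangle=1,\qquad\langle\ln(2/C)\rangle=1,\qquad\langle1/C\rangle=\pi/2 .$$

Let $S_1[f]$ be $\int_0^L\langle f\rangle\,dy$ summed over terraces. Let $S_0[f]$ be the same with $\theta=0$ only, and let $S=r^2S_1+(1-r^2)S_0$.

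A line meets the silicide on a terrace in chords $x_0<x<x_1$, of length $\sigma=(x_1-x_0)/C$. We call a chord attached if $x_0=0$ and then write $h=x_1$. The other chords are detached. A line without an attached chord has $h=0$.

For two points at positions $t,t'$ on such a line, $d^2\rho\,d^2\rho'=|t-t'|\,dt\,dt'\,C\,d\theta\,dy$. Equation (3) thus becomes $cS_1$ of a one-dimensional energy. Each chord contributes

$$u(\sigma)=-2\ln(e\sigma/a)\quad(\sigma\ge a),\qquad u(\sigma)=-2\sigma/a\quad(\sigma\le a),$$

which is convex and decreasing. Each pair of chords contributes the repulsion $2\iint\mathbf 1(|t-t'|>a)\,(t-t')^{-2}dt\,dt'\ge0$. In $E_\perp$, a chord normal to the step contributes $\langle u((x_1-x_0)/C)\rangle$, and the pair terms are averaged in the same way. We write $I\ge0$ for the total of the pair terms on the right of Eq. (7). For a single wire, $\langle u(w/C)\rangle=-2(\tau+1)$, as stated above.

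An edge element $ds$ is crossed by intercepts of measure $|n_x+n_y\tan\theta|\,ds$, whose average is $ds$. The numbers of attached and detached chords therefore obey

$$S_0[N_{\rm att}]=S_1[N_{\rm att}]=P_s,\qquad S_0[N_{\rm det}]\le S_1[N_{\rm det}]=\tfrac12(P_f-P_s).\tag{8}$$

Now choose any $w\ge2a$ and use units $w=c=1$, so that $a\le1/2$ and $\tau>0$. With $\xi=x-1$, define

$$\psi(x)=\tfrac13\xi^2\quad(0<x\le1),\qquad\psi(x)=\tfrac23(\xi-\ln x)\quad(x\ge1).$$

Because $(\xi-\ln x)/\xi^2$ decreases, $\psi\ge0.204\min(\xi^2,1)$. In sums over lines, $\psi(h)$ is counted only when $h>0$. The central inequality is

$$E_{\rm el}+2|\Omega|+\tau(P_f+P_s)+2r^2(P_f-P_s)\ \ge\ S[\psi(h)]+I .\tag{9}$$

We also prove a *strengthened form*, in which $\frac15(P_f-P_s)$ is added on the left and $\frac13(|\Omega|-S[h])$ on the right. The difference $|\Omega|-S[h]\ge0$ is the area carried by detached chords.

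We begin with a bound for one chord:

$$u(x/C)+2\tau+2x\ \ge\ 2-2\ln(2/C)+3\psi(x)\qquad(x>0).\tag{10}$$

Since $u(1/C)+2\tau=-2\ln(2/C)$, this says $u(1/C)-u(x/C)\le2\xi-3\psi$. For $x\ge aC$ the left side is $2\ln x$. That gives equality for $x\ge1$, and $2\ln x\le2\xi-\xi^2$ covers $aC\le x\le1$. On $[0,aC]$ the left side is linear and the right side is concave. The inequality holds at both ends, because $u(1/C)\le-2\ln(2e)<-3$.

Lines normal to the step need nothing more. Averaging Eq. (10) gives $\langle u(x/C)\rangle+2\tau+2x\ge3\psi(x)$. Summing over chords with Eq. (8) proves Eq. (9) for $E_\perp$, without the term proportional to $r^2$. For the strengthened form, apply $3\psi(x)\ge x/3-2/5$ to the detached chords. This holds because $3\psi-x/3$ has minimum $-2\ln1.2>-2/5$.

Oblique lines are harder, since a chord nearly parallel to the step gains a large elastic energy. We distribute the area term unevenly among directions. Put $v=\xi/x$, and define $B(x,C)$ by $B(1,C)=0$ and

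$$\partial_xB=\begin{cases}2-\frac43\xi,&x<1,\\[3pt] 2-\frac2\pi\arcsin\min\left(1,\frac43v\right)+\dfrac{2}{\pi C}\,\mathbf 1\!\left(v>\frac34C\right),&x>1.\end{cases}$$

The last two terms cancel on averaging. Thus $\langle\partial_xB\rangle=2-\eta'(x)$, where $\eta=\frac23\xi^2$ for $x<1$ and $\eta=0$ otherwise.

For $x>1$, the first two terms add up to at least $2-\frac43v=(2\ln x+\psi)'$. Using $dv/dx\le1$ in the third term, we obtain

$$B\ge2\ln x+\psi+\frac2\pi\Big(\frac vC-\frac34\Big)_+\qquad(x\ge1).\tag{11}$$

In particular $B\ge2\xi-2\psi$ for all $x>0$, and $B(0,C)=-8/3$. Write $[B]$ for the increase of $B$ along a chord. Equation (10) then gives, for an attached chord,

$$u(\sigma)+2\tau+[B]\ \ge\ \psi(h)+\tfrac83-2\ln(2/C).\tag{12}$$

A detached chord receives an extra allowance $q(x_0,C)$ at its uphill end. Let $\Lambda=e^2/2$. Set $q=0$ for $x_0\ge1$, and

$$q=2\ln\frac{b/C+8/5}{\Lambda}-\frac43b,\qquad b=1-x_0,$$

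for $x_0<1$. We claim that

$$u(\sigma)+2\tau+4+q+[B]\ \ge\ \tfrac13(x_1-x_0).\tag{13}$$

Let $\tilde B=B-\xi/3$. It increases with $x$, with slope above $4/3$ for $x<1$. Since $u(\sigma)+2\tau+4\ge-2\ln[\max(\sigma,a)/\Lambda]$, it suffices to show that $q+[\tilde B]$ is at least $2\ln(a/\Lambda)$ and at least $2\ln(\sigma/\Lambda)$. The first bound follows from $\frac85e^{-2/3}>\frac12\ge a$. For the second we use

$$2\ln z-\tfrac2\pi(z-z_0)\le2\ln\pi-2+2z_0/\pi\qquad(z>0)\tag{14}$$

and distinguish three cases.

(i) Let $x_0\ge1$. The condition $v>\frac34C$ means $\xi>3C/(4-3C)$, so it fails on a length of at most 3 of the chord. Hence $[\tilde B]\ge\frac2\pi(\sigma-3)$. Equation (14) gives $2\ln\sigma-[\tilde B]<2.20$, while $2\ln\Lambda>2.61$.

(ii) Let $x_1\le1$, and put $z=x_1-x_0\le b$. Since $ze^{-2z/3}$ increases on $[0,1]$, we have $\sigma e^{-[\tilde B]/2}\le(b/C)e^{-2b/3}$, which suffices.

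(iii) Let $x_0<1<x_1$. At $x_1$ we have $\xi/3-\psi=(2\ln x-\xi)/3\le(2\ln2-1)/3<0.129$. Equations (11) and (14), with $z=v/C$ and $z_0=3/4$, give

$$2\ln(\xi/C)-\tilde B(x_1)<0.767+0.129<2\ln(8/5).$$

Also $\tilde B(x_1)\ge0$ and $\tilde B(x_0)\le-\frac43b$. Since $\sigma=b/C+\xi/C$, it follows that $\sigma e^{-[\tilde B]/2}\le(b/C+8/5)e^{-2b/3}$. This completes the proof of Eq. (13).

We now add Eqs. (12) and (13) over all chords and apply $S_1$. By the divergence theorem,

$$S_1\Big[\sum[B]\Big]=\int_\Omega(2-\eta')\,d^2\rho=2|\Omega|-\int_{\rm free}\eta\,n_x\,ds+\tfrac23P_s .$$

The last term cancels against the constant in Eq. (12), whose average is $2/3$. The terms $2\tau$ and $4$ yield $\tau(P_f+P_s)+2(P_f-P_s)$, by Eq. (8). The allowances yield $\int_{\rm free}Q\,ds$, where $Q$ is the integral of $\frac12q\,|n_x\cos\theta+n_y\sin\theta|$ over the directions that enter the silicide. It remains to prove $Q\le\eta\,n_x$.

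For $x\ge1$ both sides vanish. For $x<1$, symmetry lets us take $\mathbf n=(\cos\varphi,\sin\varphi)$ with $0<\varphi\le\pi$, the case $\varphi=0$ being trivial. With $\delta=\theta+\pi/2$ and $b=1-x$,

$$Q=\int_0^\varphi\sin(\varphi-\delta)\left[\ln\frac{b/\sin\delta+8/5}{\Lambda}-\frac23b\right]d\delta .$$

The total weight in this integral is $1-\cos\varphi=2R^2$, where $R=\sin(\varphi/2)$. Let $W(z)$ be the weight of the angles with $\sin\delta\le z$. Collecting the angles $\delta$ and $\pi-\delta$, with $z=\sin\delta$ and $\delta<\pi/2$, gives

$$W'(z)=(\sin\varphi-\cos\varphi\tan\delta)_++(-\sin\varphi-\cos\varphi\tan\delta)_+ .$$

For $\varphi\le\pi/2$ this is at most $\sin\varphi\le2R$. For $\varphi>\pi/2$ it increases, so $W$ is convex, with $W(0)=0$ and $W(1)=2R^2\le2R$. In both cases $W(z)\le2Rz$.

Under the normalized weight, $\sin\delta$ is thus stochastically larger than a uniform variable on $[0,R]$. The mean of the decreasing function $\ln(b/\sin\delta+8/5)$ is therefore at most

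$$\frac1R\int_0^R\left[\ln\left(b+\tfrac85z\right)-\ln z\right]dz\le1+\ln\left(\frac bR+\frac45\right),$$

by concavity of the logarithm. Using $\ln z\le z-1$ and $e/\Lambda=2/e$,

$$Q+\tfrac23b(1-\cos\varphi)\le\frac4e\,bR-\Big(2-\frac{16}{5e}\Big)R^2\le\frac{4/e^2}{2-16/(5e)}\,b^2<0.66\,b^2 .$$

Since $b\ge b^2$, this gives $Q\le\frac23b^2\cos\varphi=\eta\,n_x$. The oblique lines therefore satisfy Eq. (9) with $r=1$, even with the detached area added on the right. Combining the two families of lines through Eq. (7) proves both forms of Eq. (9).

To apply it, note that $\gamma-g/2=\tau-\Delta$ in our units, where $\Delta=\ln(w/w_*)$. Equations (1) and (9) give

$$E+2|\Omega|\ \ge\ \left(\tfrac g2-\Delta-2r^2\right)(P_f-P_s)-2\Delta P_s+S[\psi(h)]+I .\tag{15}$$

Taking $w=w_*$ proves the first part of Eq. (4), together with $S[\psi]\le X$.

For the second part, put $f=\min(\xi^2,1)$ and $\omega=r^2+(1-r^2)|n_x|\le1$. Counting the free ends of chords gives

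$$\int_{\rm free}f\omega\,ds\le5S[\psi]+2S[N_{\rm det}],\qquad\int_{\rm free}\omega\,ds=P_s+2S[N_{\rm det}].$$

Adding $\int f(1-\omega)\,ds\le\int(1-\omega)\,ds$ proves the claim. If $X=0$, every free edge faces downhill and lies at $x=w_*$. This establishes Result 1.

Result 1 also controls dilute arrays like those of [1]. If $w_*\le d$, wires of width $w_*$ on every $m$-th step ($m\ge2$) cover a fraction $\Theta=w_*/md$. Their excess energy per wire length is $-2c\ln[\sin(\pi\Theta)/\pi\Theta]$, about $0.008c$ at $\Theta=5\%$. Any pattern of equal coverage and lower energy has a smaller $X$. By Eq. (4), its ends, detached edges and width errors per wire length all vanish as $\Theta\to0$.

For Result 2 the repulsion $I$ must be kept. Here $d\ge5$ in our units. We retain only attached chords and truncate them to $\bar h=\min(h,2)$, which can only lower $I$. Two such chords on a line, on terraces a distance $D=md$ apart, lie beyond the cutoff. For every direction their repulsion is

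$$2\ln\frac{D(D+\bar h'-\bar h)}{(D-\bar h)(D+\bar h')} .$$

Concavity gives

$$2\ln\Big(1+\frac{\bar h'-\bar h}D\Big)\ge\ln\Big(1+\frac{2(\bar h'-1)}D\Big)+\ln\Big(1-\frac{2(\bar h-1)}D\Big).$$

After summation over terraces and intercepts, $\bar h$ and $\bar h'$ have the same distribution. Hence $I\ge S[V(\bar h)]$, including lines with $h=0$, where

$$V(h)=\sum_{m\ge1}\left[-2\ln\Big(1-\frac{h^2}{m^2d^2}\Big)+\ln\Big(1-\frac{4(h-1)^2}{m^2d^2}\Big)\right].$$

Equality holds for the perfect array.

The first term in the bracket has second derivative at least $4/D^2$. The second term is at least $-\frac{100}{21}(h-1)^2/D^2$. Since $\sum_mD^{-2}\le\pi^2/150$, we find for $0\le h\le2$

$$V(h)\ge V(1)+p(h-1)-0.182\,(h-1)^2,\qquad p=V'(1)=\sum_m\frac4{D^2-1}<0.28 .\tag{16}$$

The upper limit in Eq. (5) allows us to use the strengthened form of Eq. (9) and discard the term in $P_f-P_s$. This gives

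$$E+(2-p)|\Omega|\ge S\big[(\psi(h)-2\Delta)\,\mathbf 1(h>0)+V(\bar h)-ph\big]+\left(\tfrac13-p\right)(|\Omega|-S[h]).$$

At $h=1$ the bracket equals $V(1)-p-2\Delta$. It is strictly larger for every other $h$:

- For $0<h\le2$, this follows from Eq. (16) and $0.204>0.182$.
- For $h>2$, it follows from $\psi'\ge1/3>p$.
- For $h=0$, it follows from Eq. (16) and $2\Delta\ge2\ln1.1>0.19$.

The perfect array attains the resulting bound. Equality requires $h=1$ and no detached area on almost every line, so no other pattern does. Since $|\Omega|$ is fixed, Result 2 follows.

For Result 3, removing the binding outside the segment adds $g\ell_2$ to the right side of Eq. (15), and $P_s=\ell-\ell_1+\ell_2$. It suffices to show that the rectangle has grand potential at most $-2c\Delta\ell+K$.

By Eq. (3), its $E_{\rm iso}$ is no larger than that of a length $\ell$ of infinite wire, because its complement is larger. The Cauchy–Schwarz inequality gives $(\hat k_x^2+r\hat k_y^2)^2\le\hat k_x^2+r^2\hat k_y^2$, so $1-A\le\hat k_y^2$. The rectangle also has $k_y^2|\hat\chi|^2\le16\sin^2(k_xw/2)/k_x^2$. As $\Phi/k^2$ decreases, the sum over $k_y\ne0$ is bounded by the corresponding integral. We may therefore take

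$$K=w[\gamma(\hat y)+\gamma(-\hat y)]+16\pi c\int\frac{d^2k}{(2\pi)^2}\,\frac{\Phi(k)\sin^2(k_xw/2)}{k^2k_x^2}.$$

The integral converges because $\Phi\le\min(k,2/a)$, and it can be omitted for isotropic stress. This proves Eq. (6).

A finite binding is really needed. Take $r=1$ and a constant edge energy. The mean of $\ln\sigma$ over the chords of a disk of radius $R_0$ is $\ln(4R_0/e)$, and $u(\sigma)\le-2\ln(e\sigma/a)$. An isolated disk thus has $E\le2\pi R_0[\gamma-c\ln(4R_0/a)]$. Optimizing $R_0$ shows that it beats the attached wire when $g<2c\ln(8/e^2)\approx0.16c$, which is the 8% margin of [8]. At fixed $w_*/a$ and $c$, the binding enters $X$ only through $\frac g2(P_f-P_s)$. There is consequently a sharp threshold for the wire to be optimal, lying between $0.158c$ and $4c$. We have not determined its exact value.

The threshold for merely preferring the step is bracketed more tightly. Let $P_s=0$ and $w=w_*$. The tangent to $u$ at $\sigma=\pi/2$ gives $u(\sigma)+2\tau+4\sigma/\pi\ge-2\ln(\pi/e)$. Summing over oblique chords, and treating normal chords as before, yields

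$$X\ge\left[\tfrac g2-c_\parallel\ln(\pi/e)\right]P_f .$$

Every pattern that avoids the steps therefore loses to the attached wire once $g>0.29c_\parallel$.

The required binding is modest. A misfit of 0.8% in a 0.6 nm layer gives a stress along the step of order 1 N/m. With $Y=169$ GPa and $\nu=0.26$, this value gives $4c_\parallel\approx17$ meV per atomic spacing along the step. This is only an estimate, since intrinsic surface stresses also contribute. We know of no measurement of $g$ or $\gamma$, so the observed width is not predicted. The model also holds the height fixed and the steps straight, and it neglects the weaker dipole field of the steps. It says nothing about the kinetics emphasized in [1], or about conversion into other silicide phases [14].

In summary, a sufficiently attractive step makes a straight wire the exact ground state of a flat strained island. The sufficient binding, $4c_\parallel$, involves only the stress along the step. The close lattice match stressed in [1] thus remains important, while the large transverse mismatch is dispensable. Regular steps give identical wires whose width is set by the coverage, and a finite binding segment fixes where a wire begins and ends. A direct test would be to passivate parts of a step before deposition and see whether the wires terminate there.

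[1] J. L. McChesney, A. Kirakosian, R. Bennewitz, J. N. Crain, J.-L. Lin, and F. J. Himpsel, Nanotechnology **13**, 545 (2002).

[2] Y. Chen, D. A. A. Ohlberg, and R. S. Williams, J. Appl. Phys. **91**, 3213 (2002).

[3] M. Wanke et al., J. Appl. Phys. **108**, 064304 (2010).

[4] J. Tersoff and R. M. Tromp, Phys. Rev. Lett. **70**, 2782 (1993).

[5] A. Li, F. Liu, and M. G. Lagally, Phys. Rev. Lett. **85**, 1922 (2000).

[6] A. Pradhan, N.-Y. Ma, and F. Liu, Phys. Rev. B **70**, 193405 (2004).

[7] V. B. Shenoy, arXiv:cond-mat/0403478.

[8] K.-O. Ng and D. Vanderbilt, Phys. Rev. B **52**, 2177 (1995).

[9] C. B. Muratov and T. M. Simon, arXiv:1808.09109.

[10] M. Goldman and E. Runa, arXiv:1611.07228.

[11] S. Daneri and E. Runa, arXiv:2406.13773.

[12] D. Reggiani, arXiv:2610.08485.

[13] O. L. Alerhand, D. Vanderbilt, R. D. Meade, and J. D. Joannopoulos, Phys. Rev. Lett. **61**, 1973 (1988).

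[14] K. Holtgrewe et al., Phys. Rev. B **99**, 214104 (2019).
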